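\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{{\mathbb N}_0}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ud}{\overline{d}}
\newcommand{\ld}{\underline{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title{Kneser's Theorem for Upper Asymptotic Density and Sumsets with Long Periodic Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The upper asymptotic density of a set of non-negative integers is the upper limit of the proportion of the first $n$ integers that it contains. For the lower limit, Kneser proved in 1953 that a sumset whose density is smaller than the joint density of its summands is eventually periodic. For the upper limit, inverse theorems were known for the sum of a set with itself, when the sumset has the least possible density or when the set has small density and doubling ratio below $5/3$.

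We prove the analogue of Kneser's theorem for upper asymptotic density, for two arbitrary sets and in the whole range. If the sumset has smaller upper density than the two sets have jointly, then for some modulus it occupies one residue class fewer than the summands do together, and it fills its classes completely on infinitely many intervals of the form $[x,(1+\lambda)x]$.

We also determine the least upper density that such a sumset can have, for every modulus, every number of classes and every density of the summands.
\end{abstract}

\section{Introduction}

We write $\N$ for the non-negative integers. The {\em sumset} of $A,B\subseteq\Z$ is $A+B=\{a+b:a\in A,\ b\in B\}$. The {\em counting function} of $A$ is $A(n)=\#(A\cap[1,n])$, and the {\em lower} and {\em upper asymptotic densities} of $A$ are $\ld(A)=\liminf A(n)/n$ and $\ud(A)=\limsup A(n)/n$. When they agree we speak of the {\em density} of $A$. A general reference for the densities of sumsets is \cite{HR}.

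Kneser \cite{Kneser} proved that if $\ld(A+B)<\liminf (A(n)+B(n))/n$ then, for some $q$, the sumset contains all large elements of $A+B+q\Z$, and it meets one class modulo $q$ fewer than $A$ and $B$ do together. Analogues have been obtained for upper Banach density \cite{BihaniJin,JinBanach,Griesmer}, for ergodic actions \cite{BF}, for $\sigma$-finite groups \cite{BH} and for upper Buck density \cite{Hennecart}, and the case of equality was recently studied in \cite{AR}.

Less is known for upper asymptotic density. Suppose that $0\in A\subseteq\N$, $\gcd(A)=1$ and $\ud(A)=a$. Freiman's $3k-4$ theorem \cite{Freiman}, applied to the initial segments of $A$, gives $\ud(A+A)\geq\min(\frac{3a}{2},\frac{1+a}{2})$, and Jin \cite{Jin} characterized the sets that attain this bound. Bordes \cite{Bordes} treated the range $\ud(A+A)<\frac{5}{3}a$ for $a$ below a small absolute constant. He showed that either $A$ is a large subset of two residue classes or suitable initial segments of $A$ are concentrated near their two ends. To our knowledge no theorem has reached Kneser's threshold $2a$, or has covered two different summands. Here we prove such a theorem, with no restriction on the densities.

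Let $A,B\subseteq\N$ be non-empty and suppose that
\begin{equation}
\label{eq:hyp}
\gamma=\ud(A+B)\ <\ \alpha=\limsup_{n\to\infty}\frac{A(n)+B(n)}{n}.
\end{equation}
For $A=B$ this says that $\ud(A+A)<2\ud(A)$. We will find a modulus $q$ such that $A+B$ meets $k$ classes modulo $q$ while $A$ and $B$ meet $k+1$ classes in total. The sumset need not be eventually periodic, but we will see that it coincides with $A+B+q\Z$ on intervals $[x,(1+\lambda)x]$ with $x$ arbitrarily large, where $\lambda>0$ depends only on $\alpha-\gamma$. Moreover, $q\alpha=k-1+\theta$ with $0<\theta\leq 2$, and
\begin{equation}
\label{eq:bound}
\gamma\ \geq\ \alpha-\frac1q\max\left(\frac{\theta}{4},\ \frac{(k+2)\theta-2}{2k+2}\right).
\end{equation}
These statements form Theorem~\ref{theorem:main}.

The modulus is obtained from an ergodic component of the pair $A,B$, by a correspondence argument of the kind used in \cite{Griesmer,BF}. The main work is to pass from this local information to intervals of proportional length. For this we replace initial segments of the summands and of the sumset by their local density functions, and we add each level set lying above the density of $A+B+q\Z$ to a suitable level set lying below it. These sums are estimated by reduction modulo a diameter, as in the proofs of the $3k-4$ theorem and of its continuous versions in \cite{LS,Ruzsa,deRoton}, and by Mann's theorem.

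In the last section we show that \eqref{eq:bound} is attained for all $q$, $k$ and $\theta$, and we specialize to $A=B$. The periodic case of Bordes's theorem is extended to all densities and to all ratios below $2$. We do not recover the finer description of $A$ that Jin and Bordes give in their non-periodic case, and an example shows that a description of that kind cannot hold in the whole range \eqref{eq:hyp}.

\section{A modulus for a pair of sets with a small sumset}

\subsection{Critical moduli}

Until the last section $A$ and $B$ are non-empty subsets of $\N$ satisfying \eqref{eq:hyp}, and $C=A+B$. Given a positive integer $q$, let $R$, $S$ and $T=R+S$ be the images of $A$, $B$ and $C$ in $\Z/q\Z$, and put
$$k=\#T,\qquad \sigma=q\alpha,\qquad \tau=q\gamma,\qquad \delta=\sigma-\tau.$$
We call $q$ a {\it critical modulus} if $\#R+\#S=k+1$ and, for every $L\geq1$, there is a set $I$ of $qL$ consecutive integers with
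$$\#(A\cap I)+\#(B\cap I)\geq (k+\delta)L.$$
In this case $\delta\leq1$. For instance, if $A=B=\{0,1\}+5\N$ then $\alpha=\frac45$, $\gamma=\frac35$, and $5$ is a critical modulus with $k=3$ and $\delta=1$.

To find a critical modulus we need both theorems of Kneser \cite{Kneser}. Proofs can be found in \cite[Chapter 4]{Nathanson} and \cite[Chapter I]{HR}, respectively.

\begin{theorem}[Kneser]
\label{t:kneser}
\begin{enumerate}
\item If $X,Y$ are non-empty subsets of a finite abelian group and $H$ is the stabilizer of $X+Y$, then $\#(X+Y)\geq\#(X+H)+\#(Y+H)-\#H$.
\item If $X,Y\subseteq\N$ are non-empty and $\ld(X+Y)<\ld(X)+\ld(Y)$, then there is $q\geq1$ such that $X+Y$ contains all large elements of $X+Y+q\Z$.
\end{enumerate}
\end{theorem}

Let $\Omega$ be the closure of $\{(A-x,B-x,C-x):x\in\Z\}$ in the compact space of triples of subsets of $\Z$. We write its points as $\omega=(A_\omega,B_\omega,C_\omega)$, and we let $\varphi$ be the homeomorphism of $\Omega$ that subtracts $1$ from the three sets. For every $\omega\in\Omega$ we have $A_\omega+B\subseteq C_\omega$ and $A+B_\omega\subseteq C_\omega$. Also, every finite subset of $A_\omega$ has a translate in $A$, and likewise for $B$.

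\begin{lemma}
\label{lemma:modulus}
There exists a critical modulus.
\end{lemma}

\begin{proof}
Take $n_i\to\infty$ with $(A(n_i)+B(n_i))/n_i\to\alpha$, and a weak limit of the averages of the point masses at $\varphi^x(A,B,C)$, $1\leq x\leq n_i$. This is an invariant measure. It has an ergodic component $\mu$ for which the measures $a,b,c$ of the events $0\in A_\omega$, $0\in B_\omega$, $0\in C_\omega$ satisfy $a+b-c\geq\alpha-\gamma$.

For $Y\subseteq\Z$ let $\psi_A(Y)=\mu\{\omega:0\in A_\omega+Y\}$, and define $\psi_B$ in the same way. These functions are monotone, invariant under translation and continuous along increasing unions, and $\psi_A(B)\leq c$, $\psi_B(A)\leq c$. Hence $\psi_A(B_\omega)\leq c$ and $\psi_B(A_\omega)\leq c$ for every $\omega$. Also $a,b\leq c$, so that $a,b>0$.

By Birkhoff's theorem, for each fixed $Y$ the set $A_\omega+Y$ has density $\psi_A(Y)$ for almost all $\omega$. So, by Fubini's theorem, we can choose $\omega,\omega'$ such that, with $A^*=A_\omega\cap\N$ and $B^*=B_{\omega'}\cap\N$, the following hold. The sets $C_\omega$ and $C_{\omega'}$ have density $c$; the set $A_\omega+Y$ has density $\psi_A(Y)$ for $Y=B^*$ and for all finite $Y$; and $B_{\omega'}+Y$ has density $\psi_B(Y)$ for $Y=A^*$ and for all finite $Y$. In particular $A^*$ and $B^*$ have densities $a$ and $b$, while $\ld(A^*+B^*)\leq\psi_A(B^*)\leq c<a+b$.

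Let $q$ be the least integer given by the second part of Theorem~\ref{t:kneser} for $A^*,B^*$. Let $R^*,S^*$ be the images of these sets modulo $q$, let $T^*=R^*+S^*$ and $k^*=\#T^*$. Then
$$\frac{k^*}{q}\leq\min(\psi_A(B^*),\psi_B(A^*))\leq c<a+b\leq\frac{\#R^*+\#S^*}{q}.$$
The stabilizer of $T^*$ is trivial by the minimality of $q$, so the first part of Theorem~\ref{t:kneser} gives $\#R^*+\#S^*=k^*+1$. The elements of $A^*$ in any one class of $R^*$ have lower density at least $a-\frac{\#R^*-1}{q}\geq a+b-\frac{k^*}{q}$.

Let us see that $S$ is a translate of $S^*$. Choose a finite $Y\subseteq B^*$ with image $S^*$ and with $\psi_A(Y)>\frac{k^*}{q}-(a+b-c)$, and choose $x$ with $Y+x\subseteq B$. The set $A^*+Y+x$ is contained in $C_\omega$, lies in the classes of $T^*+x$ and has density $\psi_A(Y)$. If some class of $R^*+S$ were not in $T^*+x$, then $A^*+B\subseteq C_\omega$ would have lower density at least $a+b-\frac{k^*}{q}$ in that class, and the density of $C_\omega$ would exceed $c$. So $R^*+S=T^*+x$. Theorem~\ref{t:kneser} now gives $\#S\leq k^*+1-\#R^*=\#S^*$, and hence $S=S^*+x$. By symmetry $R$ is a translate of $R^*$. Thus $k=k^*$ and $\#R+\#S=k+1$.

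Finally, the function $\omega\mapsto\#(A_\omega\cap[0,qL))+\#(B_\omega\cap[0,qL))$ has mean $q(a+b)L\geq(k+\delta)L$. Being locally constant, it attains its maximum at a translate of $(A,B,C)$.
\end{proof}

\subsection{The classes of the sumset}

From now on $q$ is a fixed critical modulus. The $k+1$ elements of the disjoint union of $R$ and $S$ will be called {\it vertices}. A class $t\in T$ {\it touches} a vertex $v$ if there is a vertex $v'$ on the other side with $v+v'=t$, and then $v'$ is the {\it partner} of $v$ for $t$. In the example above the class $0$ touches two vertices and the class $1$ touches all four.

\begin{lemma}
\label{lemma:touch}
If $T'\subseteq T$ is non-empty then at least $\#T'+1$ vertices are touched by some class of $T'$.
\end{lemma}

\begin{proof}
Let $X\subseteq R$ and $Y\subseteq S$ consist of the vertices that are not touched. The set $U=(X+S)\cup(R+Y)$ is contained in $T\setminus T'$, so it is enough to prove that $\#U\geq\#X+\#Y$.

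Suppose otherwise. Then $X$ and $Y$ are non-empty. Let $H$ be the stabilizer of $X+Y$ and let $p=\#(X+H)+\#(Y+H)-\#X-\#Y$. By Theorem~\ref{t:kneser}, fewer than $\#H-p$ elements of $U$ lie outside $X+Y$. On the other hand, $U$ is a union of translates of $X$ and of $Y$, so each coset of $H$ that meets $U$ contains at least $\#H-p$ of its elements. Hence $X+S=R+Y=X+Y$. Applying Theorem~\ref{t:kneser} to $X$ and $S$ we get
$$\#(X+H)+\#(S+H)-\#H\leq\#(X+Y)<\#(X+H)+\#(Y+H),$$
so $S\subseteq Y+H$. Then $T\subseteq R+Y+H=U$, a contradiction.
\end{proof}

\section{Local densities}

\subsection{Dense blocks and regular points}

The next lemma is proved with the transform of Dyson \cite{Dyson}. In it, intervals are intervals of integers.

\begin{lemma}
\label{lemma:dyson}
Let $r\geq1$ and let $Y,Y'\subseteq[0,M)$ satisfy $\#Y+\#Y'\geq M+r$. Then, for every finite $D\subseteq\Z$,
$$\#(D+Y)+\#(D+Y')\geq\#D+\#(D+[0,r)).$$
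\end{lemma}

\begin{proof}
Put $Y_0=Y\cup Y'$, $Z_0=Y\cap Y'$ and
$$Y_{i+1}=Y_i\cup(Z_i+1),\qquad Z_{i+1}=Y_i\cap(Z_i+1).$$
Replacing two sets by their union and their intersection preserves the sum of their sizes and does not increase the sum of the sizes of their sumsets with $D$. By induction, $Z_i-[0,i]\subseteq Y_i\subseteq[0,M+i)$. So $Z_{r-1}$ is non-empty, and therefore $Y_{r-1}$ contains $r$ consecutive integers. It follows that $\#(D+Z_{r-1})\geq\#D$ and $\#(D+Y_{r-1})\geq\#(D+[0,r))$.
\end{proof}

Let $0<\xi<1$ and let $r,L$ be positive integers. For a real number $z$ put $J(z)=\Z\cap[z-qL,z+qL)$. A class modulo $q$ is {\it incomplete} at $z$ if it meets $J(z)\setminus C$. We say that $z$ is {\it regular} if it satisfies the next two conditions, which depend only on $\lceil z\rceil$.
\begin{enumerate}
\item[(R1)] In each class that is incomplete at $z$, all but at most $\xi L$ of the elements $w\in J(z)$ satisfy $\{w,w+q,\dots,w+(r-1)q\}\not\subseteq C$.
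\item[(R2)] The numbers of elements of $C$ in any two sets of $qL$ consecutive integers of $J(z)$ differ by at most $\xi L$.
\end{enumerate}

\begin{lemma}
\label{lemma:regular}
Let $0<\xi<1$ and $n_i\to\infty$. There is $r$ such that, for every large enough $L$, there are infinitely many $i$ for which at most $\xi n_i/k$ integers of $[1,2n_i]$ fail to be regular.
\end{lemma}

\begin{proof}
Let $\nu$ be a weak limit, along a subsequence, of the averages of the point masses at $\varphi^x(A,B,C)$, $1\leq x\leq 2n_i$. Let $\Omega_r$ be the set of those $\omega$ with $\{0,q,\dots,(r-1)q\}\not\subseteq C_\omega$, and let $\Omega_\infty$ be the set of those with $q\Z\not\subseteq C_\omega$. The set $\Omega_\infty$ is invariant under $\varphi^q$ and, by Poincar\'e recurrence, the sets $\Omega_r$ increase to it up to a null set. Let $e_r$ be the conditional expectation of the indicator function of $\Omega_r$ with respect to the $\varphi^q$-invariant sets. Then $e_r\to1$ almost everywhere on $\Omega_\infty$. Fix $r$ such that, for $\omega$ outside a set of measure less than $\frac{\xi}{4k}$ and for all $0\leq x<q$, either $\varphi^x\omega\notin\Omega_\infty$ or $e_r(\varphi^x\omega)>1-\frac\xi2$.

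By Birkhoff's theorem, for almost all $\omega$ the proportion of integers $l\in[-L,L)$ with $\varphi^{x+ql}\omega\in\Omega_r$ tends to $e_r(\varphi^x\omega)$, and $C_\omega$ and $-C_\omega$ have the same density. Hence, for large $L$, conditions (R1) and (R2) hold for $z=0$, with $C_\omega$ in place of $C$, outside a set of measure less than $\frac{\xi}{2k}$. The set where they fail is open and closed, so the lemma follows from the definition of $\nu$.
\end{proof}

\subsection{The functions \boldmath{$F$} and \boldmath{$G$}}

We now replace the sets by two step functions. The function $F$ measures the joint local density of $A$ and $B$ in $[0,n]$, and $G$ measures that of $C$ in $[0,2n]$. The unit in both cases is the density of one residue class.

\begin{lemma}
\label{lemma:FG}
Suppose that $n_i\to\infty$ and $(A(n_i)+B(n_i))/n_i\to\alpha$, and let $0<\eps<\delta/10$. There is an integer $y_0$ such that, for infinitely many terms $n$ of the sequence, there are step functions $F\colon[0,1]\to[0,k+1]$ and $G\colon[0,2]\to[0,k]$ with the following properties for all $x,y\in[0,1]$ and $z\in[0,2]$.
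\begin{enumerate}
\item $F(0)>k$.
\item $\int_0^1F\geq\sigma-\eps$, $\ \int_0^xF\leq\sigma x+\eps$ and $\int_0^zG\leq\tau z+\eps$.
\item If $F(y)>k$ then $G(x+y)\geq\min(k,F(x))$.
\item If $1\leq j\leq k$ and $F(x)+jF(y)>(j+1)k$ then $G(x+y)\geq k+1-j$.
\item If $F(x)+F(y)>2k$ and $2y_0+n(x+y)$ belongs to $C+q\Z$, then it belongs to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=\eps/(k+6)$ and take $r$ from Lemma~\ref{lemma:regular}. Choose an integer $M\geq r/\xi$ and an even multiple $L\geq M/\xi$ of $M$ that is large enough for that lemma. For real $x$ let $I(x)=\Z\cap[x-\frac{qL}{2},x+\frac{qL}{2})$ and
$$f(x)=\frac{\#(A\cap I(x))+\#(B\cap I(x))}{L},\qquad g(x)=\frac{\#(C\cap I(x))}{L}.$$
For a vertex $v$ let $P_v$ be the part of $A$ in the class $v$ if $v\in R$, and the part of $B$ in that class if $v\in S$. Put $h_v(x)=1-\#(P_v\cap I(x))/L$. These numbers are non-negative and $\sum_vh_v(x)=k+1-f(x)$. Notice that if $w\notin C$ is in the class $t\in T$, and $v'$ is the partner of $v$ for $t$, then $w-P_{v'}$ lies in the class $v$ and does not meet $P_v$. We prove two claims about real numbers $x$, $y$ and $z=x+y$.

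\medskip
{\it Claim 1. If $j\geq1$ classes of $T$ each contain an integer $w\notin C$ with $|w-z|\leq2\xi qL$, then $f(x)+jf(y)\leq(j+1)(k+3\xi)$.}

Let $w$ be one of these integers, let $v$ be touched by its class, and let $v'$ be the partner. At most $2\xi L+1\leq3\xi L$ elements of $w-(P_{v'}\cap I(y))$ lie outside $I(x)$. So $h_v(x)+h_{v'}(y)\geq1-3\xi$. By Lemma~\ref{lemma:touch} we have such an inequality for $j+1$ different vertices $v$. A given vertex appears as $v'$ in at most $j$ of them, once for each class. Adding them,
$$k+1-f(x)+j(k+1-f(y))\geq(j+1)(1-3\xi),$$
which is the claim.

\medskip
{\it Claim 2. If $z$ is regular and $f(y)>k+\xi$, then $g(z)\geq\min(k,f(x)-(k+4)\xi)$.}

Let $T'$ be the set of classes of $T$ that are incomplete at $z$. If it is empty then $g(z)=k$, so suppose that $t_0\in T'$. Divide $I(y)$ into blocks of $qM$ consecutive integers. For one block $[y',y'+qM)$ the sets $Y_v=P_v\cap[y',y'+qM)$ have more than $(k+\xi)M\geq kM+r$ elements in total. Each has at most $M$ elements. Hence any two of them have at least $M+r$ elements together, and none is empty.

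Let $z'=x+y'$, so that $I(z')\subseteq J(z)$, and let $D_t$ be the part of $I(z')\setminus C$ in the class $t$. Then $\sum_{t\in T'}\#D_t=(k-g(z'))L$. If $t$ touches $v$ and $v'$ is the partner, at most $M\leq\xi L$ elements of $D_t-Y_{v'}$ lie outside $I(x)$, and so
\begin{equation}
\label{eq:holes}
(h_v(x)+\xi)L\geq\#(D_t-Y_{v'})\geq\#D_t.
\end{equation}
By Lemma~\ref{lemma:touch} and Hall's marriage theorem we can assign to $t_0$ two vertices touched by it, and to each other class of $T'$ one vertex touched by it, all these vertices being different. Let $u,v$ be the vertices assigned to $t_0$. Their partners $u',v'$ are different. After translating, changing signs and dividing by $q$, Lemma~\ref{lemma:dyson} gives
\begin{align*}
\#(D_{t_0}-Y_{u'})+\#(D_{t_0}-Y_{v'})&\geq\#D_{t_0}+\#(D_{t_0}-\{0,q,\dots,(r-1)q\})\\
&\geq\#D_{t_0}+L-\xi L-r,
\end{align*}
where the second inequality follows from (R1). Adding \eqref{eq:holes} over the assigned vertices, with this improvement for $t_0$, we obtain
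$$k+1-f(x)+(k+1)\xi\geq k-g(z')+1-2\xi.$$
Thus $g(z')\geq f(x)-(k+3)\xi$, and the claim follows from (R2).

\medskip
Since $q$ is critical there is an integer $y_0$ with $f(y_0)\geq k+\delta$. Let $n$ be a large term among those given by Lemma~\ref{lemma:regular}, and define
$$F(x)=\max(0,\ f(y_0+nx)-(k+5)\xi).$$
Let $G(z)=g(2y_0+nz)$ if $2y_0+nz$ is regular, and $G(z)=k$ otherwise.

The first property holds because $(k+5)\xi<\delta$. For the second, the integral of $f$ over $[y_0,y_0+nx]$ is $q(A(nx)+B(nx))+O(1)$, that of $g$ over $[2y_0,2y_0+nz]$ is $qC(nz)+O(1)$, and the points that are not regular add at most $\xi+o(1)$ to $\int_0^zG$. The third property follows from Claim~2.

If $F(x)+jF(y)>(j+1)k$ then $F(y)>0$, because $F(x)\leq k+1$. As $j(k+5)\geq3(j+1)$, we get $f(y_0+nx)+jf(y_0+ny)>(j+1)(k+3\xi)$. For $j=1$, Claim~1 gives the fifth property. By (R1), a class that is incomplete at a regular point contains an integer outside $C$ at distance at most $q(\xi L+r)\leq2\xi qL$ from that point. So, if $2y_0+n(x+y)$ is regular, Claim~1 shows that at most $j-1$ classes of $T$ are incomplete there. This gives the fourth property.
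\end{proof}

\section{Size and structure of the sumset}

We write $|X|$ for Lebesgue measure. Given $F$ and $G$ as in Lemma~\ref{lemma:FG}, define
$$V_s=\{x:F(x)>s\},\qquad c=\sup V_k,\qquad W=[1-c,1],$$
$$U_s=\{z\in[0,1+c]:G(z)>s\},\qquad m=\int_0^1\max(0,F-k)=\int_0^1|V_{k+e}|\,de.$$
All these sets are finite unions of intervals. By the first and third properties, $0\in V_k$ and, for $0<s<k$,
\begin{equation}
\label{eq:contain}
U_s\supseteq V_s+V_k\supseteq V_s,\qquad U_s\supseteq V_s+c\ \mbox{ up to a finite set.}
\end{equation}
The second property gives $\int_WF\geq\sigma c-2\eps$, and therefore
\begin{equation}
\label{eq:layers}
\begin{gathered}
\int_0^k|V_s|\,ds\geq\sigma-m-\eps,\qquad
\int_0^k|V_s\cap W|\,ds\geq\sigma c-m-2\eps,\\
\int_0^k|U_s|\,ds\leq\tau(1+c)+\eps.
\end{gathered}
\end{equation}
Since $G\geq\min(k,F)$ on $[0,1]$ we also have $\tau+\eps\geq\sigma-m-\eps$, so that
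\begin{equation}
\label{eq:c}
1\geq c\geq|V_k|\geq m\geq\delta/2.
\end{equation}

\subsection{A lower bound for the density}

Let $\pi$ be the projection onto the circle ${\mathbb R}/c\Z$, which has measure $c$. We will use Raikov's inequality \cite{Raikov}, which says that $|X+Y|\geq\min(c,|X|+|Y|)$ for non-empty finite unions of arcs $X,Y$ of this circle. For $1\leq j\leq k$ let
$$Z_j=\{z\in[0,1+c]:G(z)\geq k+1-j\},$$
and put $\Gamma=\int_0^k|\pi(U_s)|\,ds$.

\begin{lemma}
\label{lemma:fold}
\begin{enumerate}
\item $\delta(1+c)\leq m+\sigma c-\Gamma+2\eps$.
\item If $|\pi(Z_j)|<c$ then $\delta(1+c)\leq(2-j)m+4\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item
By \eqref{eq:contain}, almost every fibre of $\pi$ that meets $U_s$ contains more points of $U_s$ than of $V_s$. So $|U_s|\geq|V_s|+|\pi(U_s)|$. Integrate over $s$ and use \eqref{eq:layers}.
\item
For all $0<s<k$ we have $|\pi(U_s)|\geq|\pi(V_s)|\geq|V_s\cap W|$. Now let $s=k-je$ with $0<e<1$. The set $V_s+V_{k+e}$ is contained in $U_s$ by \eqref{eq:contain}, and in $Z_j$ by the fourth property in Lemma~\ref{lemma:FG}. So its projection has measure less than $c$. Since $V_{k+e}\subseteq[0,c]$, Raikov's inequality gives
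$$|\pi(U_s)|\geq|V_s\cap W|+|V_{k+e}|,$$
and this also holds if $V_{k+e}$ is empty. Integrating, $\Gamma\geq\sigma c-m-2\eps+jm$. The first part completes the proof.
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lemma:bound}
The number $\theta=\sigma-k+1$ satisfies $0<\theta\leq2$ and
$$\delta\leq\max\left(\frac{\theta}{4},\ \frac{(k+2)\theta-2}{2k+2}\right).$$
\end{lemma}

\begin{proof}
Suppose first that $|\pi(Z_1)|=c$. Then $\Gamma=kc$. Since $0\leq F\leq k+1$ we have $\max(0,F-k)\leq\frac{F}{k+1}$, and integrating over $[0,c]$ we get $m\leq\frac{\sigma c}{k+1}+\eps$. By the first part of Lemma~\ref{lemma:fold},
$$2c\delta\leq\delta(1+c)\leq\left(\frac{\sigma}{k+1}+\sigma-k\right)c+3\eps=\frac{(k+2)\theta-2}{k+1}\,c+3\eps.$$

Suppose now that $|\pi(Z_1)|<c$. On the one hand, the second part of Lemma~\ref{lemma:fold} gives
\begin{equation}
\label{eq:first}
\delta(1+c)\leq m+4\eps.
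\end{equation}
On the other hand $V_k+V_k\subseteq Z_1$, so Raikov's inequality and \eqref{eq:c} give $|\pi(U_s)|\geq|\pi(Z_1)|\geq2m$ for all $0<s<k$. If $k\geq2$ then $|\pi(Z_2)|=c$, because otherwise Lemma~\ref{lemma:fold} would give $\delta\leq4\eps$. Hence $|\pi(U_s)|=c$ for $0<s<k-1$. For every $k\geq1$ we conclude that $\Gamma\geq(k-1)c+2m$, and so
$$\delta(1+c)\leq\theta c-m+2\eps.$$
Adding \eqref{eq:first} we obtain $4c\delta\leq\theta c+6\eps$.

By \eqref{eq:c}, in both cases $\delta$ exceeds the maximum in the statement by at most $3\eps/\delta$, and $\eps$ is arbitrarily small. Finally, $\theta>0$ because $\delta>0$, and $\theta\leq2$ because $\sigma\leq\#R+\#S$.
\end{proof}

\subsection{Long periodic intervals}

In \eqref{eq:first} each sum $V_{k-e}+V_{k+e}$ contributed a gain of $|V_{k+e}|$. We will see that the gain is doubled if this sum contains no long interval, which is incompatible with $\delta>0$. For this we need Mann's theorem \cite{Mann}, in the form given in \cite[Chapter I]{HR}.

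\begin{theorem}[Mann]
\label{t:mann}
Let $X,Y\subseteq\N$ both contain $0$, and let $0<\beta\leq1$. If $X(i)+Y(i)\geq\beta i$ for $1\leq i\leq N$, then $(X+Y)(i)\geq\beta i$ for $1\leq i\leq N$.
\end{theorem}

Its continuous version is well known \cite{Macbeath}. We include the short deduction of the case that we use.

\begin{lemma}
\label{lemma:mann}
Let $X,Y\subseteq[0,\rho]$ be finite unions of intervals, and let $s,t>0$ be such that $|X\cap[0,h]|\geq sh$ and $|Y\cap[0,h]|\geq th$ for $0<h\leq\rho$.
\begin{enumerate}
\item If $s+t>1$ then $(0,\rho]\subseteq X+Y$.
\item If $s+t\leq1$ then $|(X+Y)\cap[0,h]|\geq(s+t)h$ for $0<h\leq\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The sets $X$ and $h-Y$ must meet in $[0,h]$.
\item Let $X_N=\{i\in\N:(\frac iN,\frac{i+1}{N})\subseteq X\}$, and define $Y_N$ likewise. Both $X$ and $Y$ contain an interval $(0,h_0)$. So, for large $N$, we have $0\in X_N$ and $X_N(i)=i$ for $i\leq h_0N-1$, while $X_N(i)\geq si-O(1)$ for $i\leq\rho N-1$. The same holds for $Y_N$ with $t$. Hence Theorem~\ref{t:mann} applies up to $\rho N-1$, with any $0<\beta<s+t$, once $N$ is large. If $i\in X_N+Y_N$ then $(\frac iN,\frac{i+1}{N})\subseteq X+Y$. Now let $N\to\infty$ and $\beta\to s+t$.
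\end{enumerate}
\end{proof}

The last step of the next proof is the classical level set argument for the Brunn--Minkowski inequality in the plane; see \cite{HM}.

\begin{lemma}
\label{lemma:planar}
For every $\eps_1>0$ there is $\eta>0$ with the following property. Let $0\leq c\leq1$ and let $K\subseteq V\subseteq[0,1]$ be finite unions of intervals. If $V+K$ contains no interval of length $\eta$, then
$$|V\cup(V+c)\cup(V+K)|\geq|V|+|V\cap[1-c,1]|+2|K|-\eps_1.$$
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $c_i,K_i,V_i$ for a sequence $\eta_i\to0$. Passing to a subsequence, we may suppose that $c_i\to c$ and that the indicator functions of $K_i$, of $V_i$ and of $V_i\cup(V_i+c_i)\cup(V_i+K_i)$ converge weakly in $L^2[0,2]$ to functions $\kappa$, $v$ and $u$. We extend them by zero. Almost everywhere they take values in $[0,1]$ and satisfy $\kappa\leq v$ and $u(z)\geq\max(v(z),v(z-c))$. To get a contradiction it is enough to show that
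\begin{equation}
\label{eq:limit}
\int u\geq\int v+\int_{1-c}^1v+2\int\kappa.
\end{equation}
By Lebesgue's differentiation theorem we may modify $v$ on a null set so that $v(x)=\liminf_{h\to0^+}\frac1h\int_x^{x+h}v$ for all $x$. We do the same with $\kappa$ and $u$.

We claim that if $v(x)>s>0$ and $\kappa(y)>t>0$ then $u(x+y)\geq s+t$. Indeed, there is $\rho>0$ such that $\int_x^{x+h}v>sh$ and $\int_y^{y+h}\kappa>th$ for $0<h\leq2\rho$. Let $h_i$ minimize $|V_i\cap[x,x+h]|-sh$ over $h\in[0,2\rho]$. These functions of $h$ converge uniformly to a continuous function whose only minimum is at $0$, so $h_i\to0$. Thus $x_i=x+h_i$ tends to $x$ and, for large $i$, we have $|V_i\cap[x_i,x_i+h]|\geq sh$ for $0<h\leq\rho$. In the same way we find $y_i\to y$ with $|K_i\cap[y_i,y_i+h]|\geq th$ for $0<h\leq\rho$. Since $\eta_i\to0$, the first part of Lemma~\ref{lemma:mann} shows that $s+t\leq1$. Then the second part gives, in the limit, $\int_{x+y}^{x+y+h}u\geq(s+t)h$ for $0<h\leq\rho$. This proves the claim.

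Let $a$ and $b$ be the essential suprema of $v$ and $\kappa$, so that $a\geq b$. For $0<s<a-b$ we use that $\{u\geq s\}$ contains, up to a null set, both $\{v>s\}$ and its translate by $c$. This gives
$$|\{u\geq s\}|\geq|\{v>s\}|+|\{v>s\}\cap[1-c,1]|.$$
For $0<t<b$ the claim shows that $\{u\geq a-b+2t\}$ contains the sum of the non-empty sets $\{v>a-b+t\}$ and $\{\kappa>t\}$. By the Brunn--Minkowski inequality on the line, its measure is at least the sum of theirs. Altogether,
\begin{align*}
\int u\geq{}&\int_0^{a-b}\big(|\{v>s\}|+|\{v>s\}\cap[1-c,1]|\big)\,ds\\
&+2\int_{a-b}^a|\{v>s\}|\,ds+2\int_0^b|\{\kappa>t\}|\,dt,
\end{align*}
which implies \eqref{eq:limit}.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{theorem:main}
Let $A,B\subseteq\N$ be non-empty, and suppose that $\gamma=\ud(A+B)$ is smaller than $\alpha=\limsup(A(n)+B(n))/n$. There are positive integers $q,k$, and a number $\lambda>0$ depending only on $\alpha-\gamma$, with the following properties.
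\begin{enumerate}
\item The images $R,S$ of $A,B$ in $\Z/q\Z$ satisfy $\#(R+S)=\#R+\#S-1=k$.
\item If $n_i\to\infty$ and $(A(n_i)+B(n_i))/n_i\to\alpha$ then, for all large $i$, there is an interval $I_i\subseteq[0,2n_i]$ of length $2\lambda n_i$ such that
$$(A+B)\cap I_i=(A+B+q\Z)\cap I_i.$$
In particular, $A+B$ coincides with $A+B+q\Z$ on $[x,(1+\lambda)x]$ for arbitrarily large $x$.
\item The number $\theta=q\alpha-k+1$ satisfies $0<\theta\leq2$, and
$$\gamma\geq\alpha-\frac1q\max\left(\frac{\theta}{4},\ \frac{(k+2)\theta-2}{2k+2}\right)\geq\alpha-\frac1q.$$
\end{enumerate}
Any critical modulus can be taken as $q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:modulus} there is a critical modulus $q$.
\begin{enumerate}
\item This is part of the definition of a critical modulus.
\item Take $\eta$ from Lemma~\ref{lemma:planar} for $\eps_1=\frac{\alpha-\gamma}{2}\leq\frac\delta2$, and let $\lambda=\eta/4$. Suppose that there is no such interval for infinitely many $i$. Apply Lemma~\ref{lemma:FG} to the sequence formed by these terms, and take $n$ large.

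Assume that none of the sets $V_{k-e}+V_{k+e}$, $0<e<1$, contains an interval of length $\eta$. By \eqref{eq:contain} we have $|U_s|\geq|V_s|+|V_s\cap W|$ for all $0<s<k$. For $s=k-e$, Lemma~\ref{lemma:planar} improves this to
$$|U_s|\geq|V_s|+|V_s\cap W|+2|V_{k+e}|-\eps_1.$$
Integrating and using \eqref{eq:layers},
$$\tau(1+c)+\eps\geq(\sigma-m-\eps)+(\sigma c-m-2\eps)+2m-\eps_1.$$
That is, $\delta(1+c)\leq4\eps+\eps_1<\delta$, which is impossible.

So there is an interval of length $\eta$ in $[0,2]$ all of whose points are of the form $x+y$ with $F(x)+F(y)>2k$. By the fifth property in Lemma~\ref{lemma:FG}, the sets $C$ and $C+q\Z$ coincide on its image under $z\mapsto2y_0+nz$. For large $n$ this image meets $[0,2n]$ in an interval of length greater than $\eta n/2=2\lambda n$, contrary to the choice of the sequence. For the last statement, take $(1+\lambda)x$ to be the right end of $I_i$.
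\item This is Lemma~\ref{lemma:bound}.
\end{enumerate}
\end{proof}

\section{On extremal pairs and the sum of a set with itself}

In this last section we show that the bound in Theorem~\ref{theorem:main} is always attained, and we compare the case $A=B$ with the earlier results. For $0<a\leq1$ let
$$E_a=\{0\}\cup\bigcup_{i\geq1}\big(\Z\cap[(1-a)i!,\,i!]\big).$$
Then $\ud(E_a)=a$. Up to $o(i!)$ elements, the part of $E_a+E_a$ below $2\cdot i!$ consists of the integers in $[(1-a)i!,i!]$ and in $[2(1-a)i!,2\cdot i!]$. Hence $\ud(E_a+E_a)$ is $\frac{3a}{2}$ for $a\leq\frac12$ and $\frac{1+a}{2}$ for $a\geq\frac12$. These sets show that the sumset in Theorem~\ref{theorem:main} need not be eventually periodic, and that $\lambda$ must tend to $0$ with $\alpha-\gamma$.

\begin{theorem}
\label{theorem:sharp}
For all integers $1\leq k\leq q$ and all $0<\theta\leq2$ there is a pair $A,B$ satisfying \eqref{eq:hyp} for which $q$ is a critical modulus, $\#T=k$, $q\alpha=k-1+\theta$, and \eqref{eq:bound} is an equality. If $k$ is odd one can take $A=B$.
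\end{theorem}

\begin{proof}
Let $R$ and $S$ be non-empty initial segments of $\N$ with $k+1$ elements in total, equal if $k$ is odd. Then $R+S=\{0,\dots,k-1\}$. The maximum in \eqref{eq:bound} is given by its first term if $\theta\leq\frac{4}{k+3}$, and by its second term otherwise.

In the first case let $a=\frac\theta2\leq\frac12$ and
$$A=qE_a\cup((R\setminus\{0\})+q\N),\qquad B=qE_a\cup((S\setminus\{0\})+q\N),$$
where $qE_a=\{qx:x\in E_a\}$. Then $A+B=q(E_a+E_a)\cup(\{1,\dots,k-1\}+q\N)$. So $q\alpha=k-1+\theta$ and $q\gamma=k-1+\frac{3\theta}{4}$.

In the second case let $a=\frac{k-1+\theta}{k+1}\geq\frac12$, $A=R+qE_a$ and $B=S+qE_a$. Then $q\alpha=(k+1)a$ and $q\gamma=\frac{k(1+a)}{2}$, whose difference is $\frac{(k+2)\theta-2}{2k+2}$.

In both cases $A$ and $B$ fill all their classes on arbitrarily long common intervals, so $q$ is critical.
\end{proof}

The inequality in \eqref{eq:hyp} must be strict. Indeed, let $A=B$ consist of the $x\in\N$ for which the fractional part of $x\sqrt2$ is less than $a<\frac12$. Then $\gamma=\alpha=2a$ and, for each $q$, the progressions of difference $q$ in $A+B$ have bounded length. Also, $\alpha$ cannot be replaced by $\ud(A)+\ud(B)$ in Theorem~\ref{theorem:main}. If $A$ and $B$ are defined like $E_a$, with $a<1$, using only the even and only the odd values of $i$ respectively, then $A$, $B$ and $A+B$ all have upper density $a$. The first statement would force $q=k=1$, and the third would fail.

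\begin{corollary}
\label{corollary:double}
Let $0\in A\subseteq\N$, $\gcd(A)=1$, $\ud(A)=a>0$ and $\ud(A+A)=\rho a$ with $\rho<2$. There is $\lambda>0$ such that one of the following holds.
\begin{enumerate}
\item The set $A+A$ contains all integers of $[x,(1+\lambda)x]$ for arbitrarily large $x$.
\item For some $q$ and some $\ell\geq2$, the set $A$ meets exactly $\ell$ classes modulo $q$, and $A+A$ meets exactly $2\ell-1$ classes and fills them on $[x,(1+\lambda)x]$ for arbitrarily large $x$. Moreover,
$$\frac{\ell-1}{q}<a\leq\frac{\ell}{q}\qquad\mbox{and}\qquad\rho\geq2-\frac1\ell.$$
If $\ell=2$ and $\rho<\frac{15}{8}$, then $a\geq\frac{6}{(4\rho-3)q}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem:main} with $B=A$ and let $\ell=\#R$. If $\ell=1$ then $q=1$ and we are in the first case. In general $k=2\ell-1$, $\theta=2(qa-\ell+1)$ and $\delta=(2-\rho)qa$, so the bounds on $a$ say that $0<\theta\leq2$. Both terms of the maximum in \eqref{eq:bound} are at most $\frac{k-1+\theta}{k+1}=\frac{qa}{\ell}$, as one checks at $\theta=0$ and $\theta=2$. So $2-\rho\leq\frac1\ell$.

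Let $\ell=2$. If $\theta\leq\frac23$ then $2-\rho\leq\frac{\theta}{2(2+\theta)}\leq\frac18$. Otherwise $(2-\rho)qa\leq\frac{5\theta-2}{8}=\frac{10qa-12}{8}$, which is the last inequality.
\end{proof}

For $\rho<\frac53$ the second case forces $\ell=2$, and the last inequality is the one obtained by Bordes \cite{Bordes} for small $a$. In his other case, suitable initial segments of $A$ have a gap of proportional length. The next example shows that this alternative does not extend to all $\rho<2$ when $\frac14<a\leq\frac12$.

Let $p_i=2^{3^i}$, let $\Lambda_i=\bigcup_{j\geq0}(\Z\cap[jp_i,jp_i+j])$ be the semigroup generated by $p_i$ and $p_i+1$, and let $A=\bigcup_i(\Lambda_i\cap[0,2ap_i^2])$. The local density of $\Lambda_i$ near $xp_i^2$ is $\min(x,1)$, so $\ud(A)=a$. The part of $A+A$ in $[p_i,p_{i+1})$ is contained in $(\Lambda_i\cap[0,4ap_i^2])+[0,p_{i-1}^2]$, and $p_{i-1}^2=o(p_i)$. Hence
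$$\ud(A+A)\leq\frac{1}{4a}\int_0^{4a}\min(x,1)\,dx=1-\frac{1}{8a}<2a.$$
However, $A$ meets every residue class, and the gaps of $A$ in $[0,2ap_i^2]$ have length at most $p_i$.

To sum up, a pair of sets satisfying \eqref{eq:hyp} occupies residue classes exactly as in Kneser's theorem, its sumset fills its classes on intervals of proportional length, and the least upper density of that sumset is the right-hand side of \eqref{eq:bound}.

\end{document}
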